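\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title[Ball covering property of $C_0(K,X)$]{Ball covering property of vector-valued
function spaces: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{abstract}
Let $K$ be a locally compact Hausdorff space and $X$ a nonzero Banach space. A theorem of
M. Liu, R. Liu, J. Lu and B. Zheng states that $C_0(K,X)$ has the (strong or uniform)
ball-covering property exactly when $X$ has it and $K$ has a countable $\pi$-basis. We give
a short proof, with one triangle inequality for each direction. It handles the three
properties together and yields the scalar theorem as a special case. One implication, the
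passage of the strong property from $C_0(K,X)$ to $X$, is obtained only when $K$ has a
nonempty compact open subset. We show that this restriction is necessary. In particular,
that implication is false for $K=\R$.
\end{abstract}
\maketitle

\section{Introduction}

The ways in which a unit sphere can be covered by balls reflect both the geometry and the
topology of a normed space. By a \textit{covering} of a normed space $X$ we mean a countable
family of open balls $B^\circ(x_n,r_n)$, with $0<r_n<\|x_n\|$, whose union contains the unit
sphere. We call $\|x_n\|-r_n$ the \textit{gap} of the $n$-th ball. The space has the
\textit{ball-covering property} (\textit{BCP}) \cite{C} if it has a covering. It has the
\textit{strong ball-covering property} (\textit{SBCP}) if it has a covering with bounded
radii, and the \textit{uniform ball-covering property} (\textit{UBCP}) if the gaps can also
be bounded away from zero \cite{LZh2}. Closed balls give the same three notions, since half
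the gap may be added to each radius. So do open balls with $r_n\le\|x_n\|$, since each is a
countable union of smaller concentric balls.

These properties depend on the norm. L. Cheng, Q. Cheng and X. Liu \cite{CCL} destroyed the
BCP of $\ell_\infty$ by a renorming, while V. P. Fonf and C. Zanco \cite{FZ} obtained the
SBCP by an almost isometric renorming of any Banach space with $w^*$-separable dual. Z. Luo
and B. Zheng studied direct sums and Bochner spaces \cite{LZh1, LZh2} and showed that the
three properties are distinct \cite{LZh2}. For spaces of continuous functions, the relevant
notion is the following.

\begin{defn}
A $\pi$-basis of a topological space is a family of nonempty open sets such that each
nonempty open set includes a member of the family.
\end{defn}

M. Liu, R. Liu, J. Lu and B. Zheng \cite[Theorem 2.1]{LLLZ} proved that the BCP of $C_0(K)$,
its UBCP, and the existence of a countable $\pi$-basis of $K$ are equivalent. Their main
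theorem \cite[Theorems 2.2 and 2.3]{LLLZ} states that $C_0(K,X)$ has any one of the three
properties if and only if $X$ has that property and $K$ has a countable $\pi$-basis. (All
references to \cite{LLLZ} are to the arXiv version; the journal version was not consulted.)
The scalar theorem has since been applied to renormings of $C(K)$ \cite{LSS}. It was extended
to $C^*$-algebras by J. Huang, K. Kudaybergenov and J. Lu \cite{HKL}, by means of open
projections in the bidual. For general $X$ we know of no proof other than the original one.
That proof starts from the scalar theorem, transfers coverings from $C_0(K,X)$ to $C_0(K)$,
and is then largely repeated for the strong and uniform properties.\\

\noindent
{\bf Question 1:} {\it Can $K$ and $X$ be read off directly from a covering of $C_0(K,X)$, by
one argument for all three properties}?\\

Our first goal is to do this. The main observation is that if $B^\circ(F_n,r_n)$ is a
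covering of $C_0(K,X)$, then the sets $\{\tau:\|F_n(\tau)\|>r_n\}$ already form a
$\pi$-basis of $K$. The inequality that shows this also produces a covering of $X$.

To pass from $C_0(K,X)$ to $X$, the argument in \cite{LLLZ} uses nonzero constant functions,
which belong to $C_0(K,X)$ only for compact $K$. Our proof needs no compactness for the BCP
and the UBCP, but it leaves one case.\\

\noindent
{\bf Question 2:} {\it Does the SBCP pass from $C_0(K,X)$ to $X$ when $K$ is not compact}?\\

Our second goal is to show that in general it does not. For $K$ with a countable
$\pi$-basis, it does so for every $X$ precisely when $K$ has a nonempty compact open subset.
Thus Section 2 proves the theorem of \cite{LLLZ} for every $K$ for which it is true, and
Section 3 refutes the SBCP case for every other $K$.

Throughout, $K$ is a nonempty locally compact Hausdorff space and $X$ is a nonzero real or
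complex normed space with unit sphere $S_X$. The space $C_0(K,X)$ of continuous functions
vanishing at infinity carries the supremum norm, which each of its elements attains. A
\textit{bump} in an open set $U\subset K$ is a function $\varphi\in C_0(K)$ of norm one, with
values in $[0,1]$, that is zero outside $U$. By Urysohn's lemma every nonempty open set has a
bump. No earlier result on ball coverings is used in the proofs.

\section{Countable $\pi$-Bases and $C_0(K,X)$}

We begin with the estimate that lifts balls from $X$ to $C_0(K,X)$.

\begin{lemma}\label{lem}
Let $(U_m)$ be a $\pi$-basis of $K$ and let $\varphi_m$ be a bump in $U_m$. Let
$g\in S_{C_0(K,X)}$, $x\in X$ and $r+\|x\|>1$. If $g$ takes a value in $B^\circ(x,r)$, then
$\|g-2\varphi_mx\|<r+\|x\|$ for some $m$.
\end{lemma}

\begin{proof}
Choose $U_m\subset g^{-1}(B^\circ(x,r))$. For $\tau\in U_m$,
\[
\|g(\tau)-2\varphi_m(\tau)x\|\le\|g(\tau)-x\|+|1-2\varphi_m(\tau)|\,\|x\|<r+\|x\|.
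\]
For $\tau\notin U_m$ the left side equals $\|g(\tau)\|\le1<r+\|x\|$.
\end{proof}

\begin{thm}\label{main}
Let $P$ be the BCP, the SBCP or the UBCP, and consider the statements:
\begin{enumerate}
  \item[(i)] $C_0(K,X)$ has $P$;
  \item[(ii)] both $C_0(K)$ and $X$ have $P$;
  \item[(iii)] $X$ has $P$ and $K$ has a countable $\pi$-basis.
\end{enumerate}
They are equivalent if $P$ is the BCP or the UBCP. They are equivalent for the SBCP if $K$
has a nonempty compact open subset, in particular if $K$ is compact. In every case
{\rm (ii)$\Leftrightarrow$(iii)$\Rightarrow$(i)}, and {\rm (i)} implies that $K$ has a
countable $\pi$-basis.
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(i): Take bumps $\varphi_m$ in the members of a countable $\pi$-basis, and
a covering $B^\circ(x_n,r_n)$ of $X$. We may assume that every ball meets $S_X$, so that
$1-r_n<\|x_n\|<1+r_n$. Each $g\in S_{C_0(K,X)}$ takes a value in $S_X$, hence in one of
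these balls. By Lemma \ref{lem}, the balls
\[
B^\circ\big(2\varphi_mx_n,\ r_n+\|x_n\|\big)
\]
cover $S_{C_0(K,X)}$. Their gaps are again $\|x_n\|-r_n$, and their radii are less than
$2r_n+1$. So each of the three properties passes to $C_0(K,X)$.

(i)$\Rightarrow$(iii): Let $B^\circ(F_n,r_n)$ be a covering of $C_0(K,X)$ with gaps
$\delta_n$, and let $F_n$ attain its norm at $\tau_n$. If $\varphi$ is a bump and
$x\in S_X$, then $\varphi x$ has norm one. So there is an $n$ such that
\begin{equation}\label{key}
\|F_n(\tau)\|-\varphi(\tau)\le\|F_n(\tau)-\varphi(\tau)x\|<r_n
\qquad\text{for all }\tau\in K.
\end{equation}

The set $V_n=\{\tau:\|F_n(\tau)\|>r_n\}$ is open and contains $\tau_n$. If $\varphi$ is a
bump in $U$, then \eqref{key} gives $V_n\subset\{\varphi>0\}\subset U$. Hence $(V_n)$ is a
countable $\pi$-basis.

Now fix one bump $\varphi$, put $t_n=\varphi(\tau_n)\le1$, and let $x$ vary. At
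$\tau=\tau_n$, \eqref{key} says that $t_n>\delta_n$ and $\|F_n(\tau_n)-t_nx\|<r_n$.
Therefore the balls
\[
B^\circ\big(F_n(\tau_n)/t_n,\ r_n/t_n\big),\qquad\text{for those $n$ with }t_n>\delta_n,
\]
cover $S_X$. Their gaps are $\delta_n/t_n\ge\delta_n$, and their radii are less than
$r_n/\delta_n$. So the BCP and the UBCP pass to $X$. If $K$ has a nonempty compact open
subset, let $\varphi$ be its characteristic function. Then $t_n=1$ for all the balls listed,
and the SBCP passes to $X$ too.

(ii)$\Leftrightarrow$(iii): The scalar field has the UBCP, as finitely many balls of radius
$1/2$ centered on its unit sphere cover that sphere. Taking it for $X$ above, we see that
the BCP of $C_0(K)$ gives a countable $\pi$-basis, and that a countable $\pi$-basis gives the
UBCP of $C_0(K)$.
\end{proof}

The last step contains the scalar theorem.

\begin{cor}
For $C_0(K)$, each of the BCP, the SBCP and the UBCP is equivalent to the existence of a
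countable $\pi$-basis of $K$.
\end{cor}

\begin{remark}
Several ideas above come from \cite{LLLZ}: centers that are bumps times vectors, evaluation
at the points $\tau_n$, and, in the scalar case, level sets of the centers as a $\pi$-basis.
A division like ours by $t_n$ occurs there for spaces of operators
\cite[Theorem 3.2]{LLLZ}. Doubling a center without losing the gap is an instance of the
dilation idea of \cite[Lemma 2.2]{LZh1}.

The simplification has two sources. Inequality \eqref{key} replaces both the proof of
necessity for scalars and the reduction to scalars. That reduction splits $K$ by the sign of
a function and builds a new covering around the functions $\pm m\|F_n(\cdot)\|$. The bound
$|1-2\varphi_m|\le1$ replaces the preliminary normalization of the covering and the convexity
estimate that follows it. Since the new radii and gaps are explicit, the strong and uniform
properties need no second proof.
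\end{remark}

\section{SBCP on $C_0(K,X)$ for Non-Compact $K$}

We now answer Question 2. For $u\in\ell_\infty$ and $n\ge1$ put $p(u)=\limsup_k|u(k)|$ and
\[
\|u\|_n=\max\Big\{\|u\|_\infty,\ \Big(1-\frac1n\Big)\|u\|_\infty+2p(u)\Big\}.
\]
This is a norm, and $\|u\|_\infty\le\|u\|_n\le\|u\|_\infty+2p(u)\le3\|u\|_\infty$. Let $Z$ be
the Banach space
\[
Z=\Big(\sum\oplus\,(\ell_\infty,\|\cdot\|_n)\Big)_{c_0}.
\]
Norms that mix $\|\cdot\|_\infty$ with $p$ go back to \cite{CCL}. The idea of defeating the
SBCP with renormings that need larger and larger radii is that of
\cite[Example 3.1]{LZh2}; see also \cite[Section 2]{LMS}.

\begin{thm}\label{example}
The space $Z$ fails the SBCP. However, $C_0(K,Z)$ has the SBCP whenever $K$ has a countable
$\pi$-basis and no nonempty compact open subset. In particular, $C_0(\R,Z)$ has the SBCP.
\end{thm}

\begin{proof}
Suppose that $B^\circ(z_j,r_j)$ is a covering of $Z$ with bounded radii. After discarding the
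balls that miss $S_Z$, we have $\|z_j\|\le R$ for some $R$ and all $j$. Fix $n\ge3R$, and let
$y_j\in\ell_\infty$ be the $n$-th component of $z_j$. There are pairwise disjoint infinite
sets $A_j\subset\N$ such that $|y_j(k)|\to p(y_j)$ along $A_j$: choose their elements one at
a time in increasing order, returning to each $j$ infinitely often.

Put $c=(3-1/n)^{-1}$, so that $c>1/3\ge R/n$. Choose $u\in\ell_\infty$ with $|u(k)|=c$ for
all $k$, and with $|u(k)-y_j(k)|=c+|y_j(k)|$ for $k\in A_j$. Then $\|u\|_n=1$ and
$p(u-y_j)\ge c+p(y_j)$. Hence, for every $j$,
\begin{equation*}
\begin{split}
\|u-y_j\|_n&\ge\Big(1-\frac1n\Big)\big(\|y_j\|_\infty-c\big)+2c+2p(y_j)\\
&\ge\|y_j\|_\infty+2p(y_j)+c-\frac Rn\\
&\ge\|y_j\|_n.
\end{split}
\end{equation*}
Let $z\in S_Z$ have $n$-th component $u$ and all other components zero. Then
$\|z-z_j\|\ge\|z_j\|>r_j$ for every $j$, a contradiction.

Now let $K$ be as in the statement, and take bumps $\varphi_m$ in the members of a countable
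$\pi$-basis. Let $\Omega$ be a countable dense subset of the scalars of modulus one, and let
$e_k$ be the $k$-th unit vector of $\ell_\infty$. Let $D\subset Z$ consist of the vectors
that have exactly one nonzero component, of the form $2\omega e_k$ with $\omega\in\Omega$.
Then $D$ is countable and its elements have norm $2$.

Given $g\in S_{C_0(K,Z)}$, choose $n$ such that the $n$-th component $g_n$ of $g$ is not
identically zero. The function $h=\|g_n(\cdot)\|_\infty\in C_0(K)$ takes a value in
$(0,1/n)$, for otherwise $\{h>0\}=\{h\ge1/n\}$ would be a nonempty compact open set. So there
is a $\tau$ for which $v=g_n(\tau)$ satisfies $0<\|v\|_\infty<1/n$. Choose $k$ with
$v(k)\ne0$, and then $\omega\in\Omega$ so close to $v(k)/|v(k)|$ that $|v(k)-2\omega|<2$.
We get
\[
\|v-2\omega e_k\|_\infty<2\quad\text{and}\quad p(v-2\omega e_k)=p(v)<\frac1n,
\]
and therefore $\|v-2\omega e_k\|_n<2$.

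Let $d\in D$ have $n$-th component $2\omega e_k$. The other components of $g(\tau)$ have norm
at most $1$, so $\|g(\tau)-d\|<r$ for some rational $r<2$. By Lemma \ref{lem}, the countably
many balls
\[
B^\circ(2\varphi_md,\ r+2),\qquad d\in D,\quad r\in\mathbb{Q}\cap(0,2),
\]
cover $S_{C_0(K,Z)}$. Their centers have norm $4$ and their radii are less than $4$.
\end{proof}

If $K$ has no countable $\pi$-basis, statements (i)--(iii) of Theorem \ref{main} all fail.
For the remaining $K$, Theorems \ref{main} and \ref{example} give the exact range of the SBCP
case of \cite[Theorem 2.3]{LLLZ}.

\begin{cor}
If $K$ has a countable $\pi$-basis, then the following are equivalent:
\begin{enumerate}
  \item[(i)] for every nonzero Banach space $X$, the space $C_0(K,X)$ has the SBCP if and
  only if $X$ does;
  \item[(ii)] $K$ has a nonempty compact open subset.
\end{enumerate}
\end{cor}

\end{document}
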